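\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert_{\mathrm{TV}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title[A Short Proof of Abrupt Convergence]{A Short Proof of Abrupt Convergence for One Dimensional Diffusions with Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Profile cut-off, total variation, small noise, Ornstein--Uhlenbeck semigroup, Duhamel's formula.}

\begin{document}

\begin{abstract}
Barrera and Jara proved that the gradient flow of a uniformly convex potential on the line, perturbed by a small Brownian noise, has a profile cut-off in total variation. We give a short proof of their theorem under the original hypotheses. It\^o's formula compares the fluctuations around the flow directly with an Ornstein--Uhlenbeck process with constant coefficients, and a second moment bound controls the error. The proof needs no change of measure, coupling, time dependent linearization or truncation of the potential.
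\end{abstract}

\maketitle

\section{Introduction}

Small random perturbations of dynamical systems are a classical subject, for which the standard reference is M.~Freidlin \& A.~Wentzell \cite{FW}. When the system has a single attracting point, the perturbed process settles into an equilibrium near that point, and one may ask how it gets there. The distance to equilibrium can remain almost maximal for a long time and then collapse within a much shorter one. This is the \emph{cut-off phenomenon}, described for card shuffling by D.~Aldous \& P.~Diaconis \cite{AD}.

Let $x^\epsilon=\{x^\epsilon_t\}_{t\ge0}$, $\epsilon>0$, be processes with limiting distributions $\mu^\epsilon$, and let $d_\epsilon(t)$ be the total variation distance between the law of $x^\epsilon_t$ and $\mu^\epsilon$. We use the strongest of the notions of cut-off in J.~Barrera \& B.~Ycart \cite{BY}.

\begin{definition}[Profile Cut-Off]\label{profile}
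Suppose that $t_\epsilon\to\infty$ and $w_\epsilon/t_\epsilon\to0$ as $\epsilon\to0$. There is a \emph{profile cut-off} with time $t_\epsilon$, window $w_\epsilon$ and profile $G$ if
\[
\lim_{\epsilon\to0}d_\epsilon(t_\epsilon+bw_\epsilon)=G(b)\qquad\text{for every } b\in\R,
\]
where $G(b)\to1$ as $b\to-\infty$ and $G(b)\to0$ as $b\to+\infty$.
\end{definition}

G.~Barrera \& M.~Jara \cite{BJ} established a profile cut-off for perturbed gradient flows on the line (Theorem \ref{main} below). They linearize the equation along the deterministic trajectory, prove cut-off for the resulting time inhomogeneous Gaussian process, and bound its pathwise distance to the diffusion. They convert this bound into a total variation estimate on an extra short time interval, using a coupling together with Girsanov's theorem, Novikov's criterion and Pinsker's inequality. A final approximation of the potential removes the bounds on its derivatives that these steps require.

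Later work builds on the same linearization. It appears in the multidimensional theorem of G.~Barrera \& M.~Jara \cite{BJ2}, which assumes a growth condition on the drift, in the treatment of jump noise by G.~Barrera, M.~H\"ogele \& J.~C.~Pardo \cite{BHP}, and in that of underdamped dynamics by S.~Lee, M.~Ramil \& I.~Seo \cite{LRS}. On a fixed time interval, D.~Sanz-Alonso \& A.~Stuart \cite{SS} compare a small noise diffusion with its linearization in relative entropy, again by Girsanov's theorem.

A comparison of laws on path space charges a discrepancy between the drifts equally at all times. The theorem, however, concerns only the law at the final time $T$. For that law, a discrepancy at time $s$ is charged with a weight $k(T-s)$, where $k$ is integrable on $(0,\infty)$. The early part of the trajectory is therefore forgotten, and we can compare the fluctuations with an ordinary Ornstein--Uhlenbeck process on the whole of $[0,T]$, although its drift is a poor approximation at the start. This single estimate, Proposition \ref{key}, replaces all the steps of \cite{BJ} listed above.

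The tool is Duhamel's formula combined with a gradient bound, and it is standard. It is close to the generator approach to Stein's method of A.~Barbour \cite{Ba} and F.~G\"otze \cite{Go}; see C.-S.~Deng, X.~Li, R.~Schilling \& L.~Xu \cite{DLSX} for a recent use in total variation. From \cite{BJ} we keep the centering at the deterministic trajectory and the second moment bound that comes from convexity. The statements of Lemmas \ref{flow} and \ref{gibbs} also come from \cite{BJ}, and we reprove each in a few lines.

Section \ref{model} fixes the notation and states the theorem. Section \ref{linear} treats the linearization at the origin, and Section \ref{gradient} proves the theorem. Section \ref{well} records a local version for potentials with several wells. The Appendix collects four elementary facts about total variation.

\section{Stochastic Perturbations on the Line}\label{model}

For probability measures on $\R$ we write $\norm{\mu-\nu}=\sup_B|\mu(B)-\nu(B)|$, with $B$ ranging over the Borel sets. Inside this norm a random variable stands for its law. The normal law with mean $m$ and variance $\sigma^2$ is $\N(m,\sigma^2)$, and $\xi$ denotes a standard normal variable.

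Fix $x_0\ne0$ and a standard Brownian motion $W$. Given a potential $V$, consider the semiflow $\psi$ and its perturbation $x^\epsilon$:
\begin{align}
d\psi_t&=-V'(\psi_t)\,dt, & \psi_0&=x_0,\label{ode}\\
dx^\epsilon_t&=-V'(x^\epsilon_t)\,dt+\sqrt\epsilon\,dW_t, & x^\epsilon_0&=x_0.\label{sde}
\end{align}

\begin{theorem}[Barrera \& Jara {\cite[Theorem 2.1]{BJ}}]\label{main}
Let $V\in\mathcal C^3(\R)$ satisfy $V(0)=V'(0)=0$ and $V''\ge\delta$ on $\R$ for some $\delta>0$. Put $\lambda:=V''(0)$ and fix $\gamma\in(0,1)$. Then the limit
$\tilde c:=\lim_{t\to\infty}e^{\lambda t}\psi_t$
exists in $\R\setminus\{0\}$, and $\{x^\epsilon\}_{\epsilon>0}$ has a profile cut-off with
\[
t_\epsilon=\frac1{2\lambda}\ln\frac{2\lambda}{\epsilon},\qquad
w_\epsilon=\frac1\lambda+\epsilon^\gamma,\qquad
G(b)=\norm{\N(\tilde ce^{-b},1)-\N(0,1)}.
\]
\end{theorem}

The proof is completed in Section \ref{gradient}, and these hypotheses are in force until then. They imply that $0$ is the only zero of $V'$, that $xV'(x)\ge0$, and that $V(x)\ge\delta x^2/2$.

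Two textbook facts, both for fixed $\epsilon$, give meaning to the statement. Since $V'$ is locally Lipschitz and $xV'(x)\ge0$, equations \eqref{ode} and \eqref{sde} have unique global solutions \cite[Chapter 3]{Kh}. Since the scale density $e^{2V/\epsilon}$ has infinite integral on both half-lines and the speed measure is finite, the law of $x^\epsilon_t$ converges as $t\to\infty$ to the normalized speed measure \cite[Section V.54]{RW},
\[
\mu^\epsilon(dx)=\frac{e^{-2V(x)/\epsilon}\,dx}{\int_\R e^{-2V(z)/\epsilon}\,dz}.
\]

We will write increments of the drift as
\[
V'(x)-V'(z)=A(x,z)(x-z),\qquad A(x,z):=\int_0^1V''\bigl(z+\theta(x-z)\bigr)\,d\theta.
\]
Let $J$ be the compact interval of points within distance $1$ of the segment joining $0$ to $x_0$, and let $K:=\max_J|V'''|$. Then
\begin{equation}\label{slope}
A(x,z)\ge\delta\quad\text{and}\quad |A(x,z)-\lambda|\le K\bigl(|z|+|x-z|\bigr)\qquad\text{for } x,z\in J.
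\end{equation}

\section{The Linearization at the Origin}\label{linear}

We first check that the semiflow decays at the linear rate.

\begin{lemma}\label{flow}
For all $t\ge0$, the point $\psi_t$ lies between $0$ and $x_0$, and $|\psi_t|\le|x_0|e^{-\delta t}$. Moreover, $e^{\lambda t}\psi_t$ has a finite nonzero limit $\tilde c$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{ode} reads $\psi_t'=-A(\psi_t,0)\psi_t$, so
$\psi_t=x_0\exp\bigl(-\int_0^tA(\psi_s,0)\,ds\bigr)$.
As $A\ge\delta$, the first two claims follow. By \eqref{slope} we have $|\lambda-A(\psi_s,0)|\le K|x_0|e^{-\delta s}$, which is integrable on $(0,\infty)$. Hence
\[
e^{\lambda t}\psi_t\longrightarrow x_0\exp\Bigl(\int_0^\infty\bigl(\lambda-A(\psi_s,0)\bigr)\,ds\Bigr)\ne0.\qedhere
\]
\end{proof}

Next we recall the backward equation and the gradient bound for the Ornstein--Uhlenbeck process with drift $-\lambda y$ and unit noise. Put
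\[
\sigma_r:=\sqrt{\frac{1-e^{-2\lambda r}}{2\lambda}},\qquad
k(r):=\frac{e^{-\lambda r}}{\sigma_r},\qquad
\kappa:=\int_0^\infty k(r)\,dr.
\]
The constant $\kappa$ is finite, because $k(r)\sim r^{-1/2}$ at zero and $k$ decays exponentially at infinity.

\begin{lemma}\label{ou}
Let $f\in\mathcal C_c^\infty(\R)$ with $0\le f\le1$, and let $u(r,y):=\E f(e^{-\lambda r}y+\sigma_r\xi)$. Then $u\in\mathcal C^{1,2}([0,\infty)\times\R)$, the derivative $\partial_yu$ is bounded, and
\[
\partial_ru=\tfrac12\partial_y^2u-\lambda y\,\partial_yu,\qquad
|\partial_yu(r,y)|\le k(r)\quad\text{for } r>0.
\]
\end{lemma}

\begin{proof}
Write $Z=e^{-\lambda r}y+\sigma_r\xi$. The functions $u$, $\partial_yu=e^{-\lambda r}\E f'(Z)$ and $\partial_y^2u=e^{-2\lambda r}\E f''(Z)$ are bounded and continuous on $[0,\infty)\times\R$. Integration by parts against the normal density gives $\E[\xi g(Z)]=\sigma_r\E g'(Z)$ for $g\in\mathcal C_c^\infty(\R)$.

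Let $r>0$. Taking $g=f$, we get $|\partial_yu|=k(r)\,|\E[\xi f(Z)]|\le k(r)$. Taking $g=f'$ and using $\sigma_r\sigma_r'=e^{-2\lambda r}/2$, we get
\[
\partial_ru=\sigma_r'\,\E[\xi f'(Z)]-\lambda ye^{-\lambda r}\,\E f'(Z)=\tfrac12\partial_y^2u-\lambda y\,\partial_yu.
\]
The right side is continuous up to $r=0$, so the equation holds there too.
\end{proof}

\section{The Gradient Case}\label{gradient}

The natural unit of length near equilibrium is
\[
\eta_\epsilon:=\sqrt{\frac{\epsilon}{2\lambda}}=e^{-\lambda t_\epsilon}.
\]

\begin{lemma}\label{gibbs}
As $\epsilon\to0$, we have $\norm{\mu^\epsilon-\N(0,\eta_\epsilon^2)}\to0$.
\end{lemma}

\begin{proof}
The image of $\mu^\epsilon$ under $x\mapsto x/\eta_\epsilon$ has density proportional to
$\exp\bigl(-V(\eta_\epsilon y)/(\lambda\eta_\epsilon^2)\bigr)$.
This function tends pointwise to $e^{-y^2/2}$ by Taylor's formula, and it is at most $e^{-\delta y^2/(2\lambda)}$. By dominated convergence its integral tends to $\sqrt{2\pi}$. The normalized densities thus converge pointwise to the standard normal density, and Lemma \ref{tv}\,(i),\,(iii) applies.
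\end{proof}

The following estimate is the main step. It concerns the fluctuations
\[
Y^\epsilon_t:=\frac{x^\epsilon_t-\psi_t}{\sqrt\epsilon}.
\]

\begin{proposition}[Gaussian Fluctuations]\label{key}
For all $\epsilon>0$ and $T>0$,
\begin{equation}\label{bound}
\norm{Y^\epsilon_T-\N(0,\sigma_T^2)}\le \epsilon T+K\kappa\sqrt\epsilon\,T+K\int_0^Tk(T-s)\sqrt s\,|\psi_s|\,ds.
\end{equation}
The right side tends to zero whenever $T\to\infty$ and $\sqrt\epsilon\,T\to0$.
\end{proposition}

\begin{proof}
Write $Y=Y^\epsilon$ and $a_s=A(x^\epsilon_s,\psi_s)$. Subtracting \eqref{ode} from \eqref{sde} gives
\[
dY_s=-a_sY_s\,ds+dW_s,\qquad Y_0=0.
\]
Let $\tau:=\inf\{s\ge0:|x^\epsilon_s-\psi_s|\ge1\}$. Up to time $\tau$, the process $Y$ is bounded and both $x^\epsilon$ and $\psi$ stay in $J$. Since $a\ge0$, It\^o's formula yields
\[
\E\, Y_{t\wedge\tau}^2=\E\int_0^{t\wedge\tau}(1-2a_sY_s^2)\,ds\le t\qquad\text{for all } t\ge0.
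\]
This has two consequences. First, $Y_{T\wedge\tau}^2=1/\epsilon$ on $\{\tau\le T\}$, so
\begin{equation}\label{exit}
\Prob(\tau\le T)\le\epsilon T.
\end{equation}
Second, \eqref{slope} gives $|a_s-\lambda|\le K(|\psi_s|+\sqrt\epsilon\,|Y_s|)$ on $\{s<\tau\}$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{drift}
\E\bigl[\mathbf 1_{\{s<\tau\}}\,|a_s-\lambda|\,|Y_s|\bigr]\le K\bigl(\sqrt s\,|\psi_s|+\sqrt\epsilon\,s\bigr).
\end{equation}

Now take $f$ and $u$ as in Lemma \ref{ou}, and let $U_s:=u(T-s,Y_s)$ for $0\le s\le T$. This process takes values in $[0,1]$ and runs from $U_0=\E f(\sigma_T\xi)$ to $U_T=f(Y_T)$. By It\^o's formula and the equation for $u$,
\[
dU_s=\partial_yu(T-s,Y_s)\,\bigl[(\lambda-a_s)Y_s\,ds+dW_s\bigr].
\]
The stochastic integral is a martingale, because $\partial_yu$ is bounded. Stopping at $T\wedge\tau$, and using \eqref{exit}, \eqref{drift} and the gradient bound, we obtain
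\begin{align*}
|\E f(Y_T)-\E f(\sigma_T\xi)|
&\le \Prob(\tau\le T)+|\E\,U_{T\wedge\tau}-U_0|\\
&\le \epsilon T+K\int_0^Tk(T-s)\bigl(\sqrt s\,|\psi_s|+\sqrt\epsilon\,s\bigr)\,ds.
\end{align*}
Since $\int_0^Tk(T-s)\,s\,ds\le\kappa T$, taking the supremum over $f$ gives \eqref{bound} by Lemma \ref{tv}\,(ii).

Finally, let $h(s):=\sqrt s\,|\psi_s|$ for $s\ge0$ and $h(s):=0$ for $s<0$. By Lemma \ref{flow}, $h$ is bounded and vanishes at infinity. The integral in \eqref{bound} equals $\int_0^\infty k(r)h(T-r)\,dr$, which tends to zero as $T\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{flow} provides $\tilde c\ne0$, and clearly $t_\epsilon\to\infty$ and $w_\epsilon/t_\epsilon\to0$. Fix $b\in\R$ and put $T:=t_\epsilon+bw_\epsilon$. As $\epsilon\to0$, we have $T\to\infty$, $\sqrt\epsilon\,T\to0$, and
\[
m_\epsilon:=\frac{\psi_T}{\eta_\epsilon}=e^{-b\lambda w_\epsilon}\,e^{\lambda T}\psi_T\longrightarrow\tilde ce^{-b}.
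\]
Since $x^\epsilon_T/\eta_\epsilon=m_\epsilon+\sqrt{2\lambda}\,Y^\epsilon_T$, Proposition \ref{key} and Lemma \ref{tv}\,(i) give
\[
\norm{x^\epsilon_T/\eta_\epsilon-\N\bigl(m_\epsilon,1-e^{-2\lambda T}\bigr)}\longrightarrow0.
\]
By Lemma \ref{tv}\,(iii), the law of $x^\epsilon_T/\eta_\epsilon$ therefore converges in total variation to $\N(\tilde ce^{-b},1)$. Hence
\begin{equation}\label{limit}
\norm{x^\epsilon_T-\N(0,\eta_\epsilon^2)}=\norm{x^\epsilon_T/\eta_\epsilon-\N(0,1)}\longrightarrow G(b).
\end{equation}
By Lemma \ref{gibbs} and the triangle inequality, $d_\epsilon(T)=\norm{x^\epsilon_T-\mu^\epsilon}$ has the same limit. Lastly, $G(b)=\Prob(|\xi|\le|\tilde c|e^{-b}/2)$ by Lemma \ref{tv}\,(iv). As $\tilde c\neq0$, this tends to $1$ when $b\to-\infty$ and to $0$ when $b\to+\infty$.
\end{proof}

\section{Potentials with Several Wells}\label{well}

The proof of \eqref{limit} uses $V$ only near the deterministic trajectory. It therefore also gives a local cut-off of the kind discussed in \cite[Section 5]{BJ}. We place the bottom of the well at the origin.

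\begin{corollary}[Local Cut-Off]
Let $V\in\mathcal C^3(\R)$ be any potential for which \eqref{sde} has a global solution. Suppose that $V'(0)=0$ and that $V''>0$ on the closed segment joining $0$ to $x_0\ne0$. Then, in the notation of Theorem \ref{main}, the limit $\tilde c$ exists in $\R\setminus\{0\}$, and for every $b\in\R$,
\[
\lim_{\epsilon\to0}\norm{x^\epsilon_{t_\epsilon+bw_\epsilon}-\N\Bigl(0,\frac\epsilon{2\lambda}\Bigr)}=G(b).
\]
\end{corollary}

\begin{proof}
Choose $\rho,\delta>0$ such that $V''\ge\delta$ on the closed $\rho$-neighborhood of the segment. Take this neighborhood as $J$, so that \eqref{slope} holds. On $J$, $V'(x)$ has the sign of $x$. Thus $\psi$ stays in the segment, and the proof of Lemma \ref{flow} applies. In the proof of Proposition \ref{key}, define $\tau$ with $\rho$ in place of $1$. The only effect is that $\epsilon T$ becomes $\epsilon T/\rho^2$ in \eqref{exit} and \eqref{bound}, so \eqref{limit} follows as before.
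\end{proof}

\appendix

\section{Properties of the Total Variation Distance}

\begin{lemma}\label{tv}
Let $\mu$ and $\nu$ be probability measures on $\R$.
\begin{itemize}
\item[(i)] Applying the same invertible affine map to $\mu$ and $\nu$ preserves $\norm{\mu-\nu}$.
\item[(ii)] $\norm{\mu-\nu}\le\sup\bigl\{\left|\int f\,d\mu-\int f\,d\nu\right|: f\in\mathcal C_c^\infty(\R),\ 0\le f\le1\bigr\}$.
\item[(iii)] \textup{(Scheff\'e)} If probability densities $p_n$ converge pointwise to a probability density $p$, then the laws converge in total variation. In particular, $\N(m,\sigma^2)$ is continuous in total variation as a function of $(m,\sigma^2)\in\R\times(0,\infty)$.
\item[(iv)] $\norm{\N(m,1)-\N(0,1)}=\Prob(|\xi|\le|m|/2)$ for every $m\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Such a map permutes the Borel sets.

(ii) Given a Borel set $B$, choose a compact $F$ and an open $O$ with $F\subset B\subset O$ and $(\mu+\nu)(O\setminus F)$ arbitrarily small. Then take $f\in\mathcal C_c^\infty(\R)$ with $\mathbf 1_F\le f\le\mathbf 1_O$.

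(iii) The distance equals $\int(p-p_n)^+$, and the integrand is dominated by $p$.

(iv) By symmetry we may take $m>0$. The first density exceeds the second exactly on $(m/2,\infty)$, so the distance is $\Prob(\xi>-m/2)-\Prob(\xi>m/2)$.
\end{proof}

\end{document}
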